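\documentclass[a4paper]{amsart}

\usepackage[a4paper, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\harm}{\mathcal{H}}
\newcommand{\prim}{\mathcal{P}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\lef}{Lef}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title[Hard Lefschetz Theorem for Vaisman manifolds: a short proof]{A short proof of the Hard Lefschetz Theorem for Vaisman manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hard Lefschetz Theorem for compact Vaisman manifolds, due to Cappelletti-Montano, De Nicola, Marrero and Yudin. It rests on one integral identity, which writes the Laplacian of the local K\"ahler metrics as a sum of squares below the middle degree. Only ordinary Hodge theory is needed: we use no basic cohomology, no transverse Lefschetz theorem and no previous description of the harmonic forms. The version of the theorem for the basic cohomology of the Lee vector field is obtained as a corollary.
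\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

On a compact oriented Riemannian manifold, the Hodge star identifies the harmonic forms of complementary degrees. On a compact K\"ahler manifold there is a second identification, the Hard Lefschetz isomorphism, which in cohomology depends only on the symplectic form. The two are related by Weil's formula for the star of a primitive form, and the relation is useful because the complex structure preserves harmonic forms.

An analogous isomorphism for compact Sasakian manifolds was found in \cite{CaNiYu}, through a spectral study of the Laplacian. Lin \cite{Lin} derived it from the transverse Hard Lefschetz Theorem of El Kacimi-Alaoui \cite{ElK} and a symplectic $d\delta$-lemma, and Case \cite{Case} treated it by means of the bigraded Rumin complex.

Vaisman manifolds are the locally conformal K\"ahler manifolds whose Lee $1$-form $\omega$ is parallel and non-zero \cite{Va,DrOr}. As usual, we rescale the metric so that $\omega$ has length one. The anti-Lee $1$-form is $\eta=-\omega\circ J$, where $J$ is the complex structure. The Lee and anti-Lee vector fields $U$ and $V$ are the metric duals of $\omega$ and $\eta$.

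The Hard Lefschetz Theorem for compact Vaisman manifolds is due to Cappelletti-Montano, De Nicola, Marrero and Yudin \cite{CaNiMaYu}. Their proof compares the basic cohomologies of the foliations generated by $U$, by $V$ and by both fields. It uses basic Hodge theory, a Gysin sequence and the theorem of El Kacimi-Alaoui, and then passes from basic to de Rham cohomology. One could start instead from the description of the harmonic forms given by Kashiwada, Sato and Vaisman \cite{Ka,KaSa,Va}, which extends the work of Tachibana \cite{Ta} on Sasakian manifolds. That description is itself a substantial theorem. Its recent proof by Ornea and Verbitsky \cite{OrVe} again goes through transverse K\"ahler Hodge theory and homological algebra.

It is natural to ask whether one can avoid the transverse geometry and argue as in the K\"ahler case. We will see that one can, by using the local K\"ahler metrics of the manifold itself.

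\subsection{The results of this paper}

For a form $\theta$, let $\eps_\theta$ be the operator $\theta\wedge{}$, and put $L=\eps_{d\eta}$. Our aim is to prove the following theorem, which is \cite[Theorem~1.1]{CaNiMaYu}.

\begin{theorem}\label{main}
Let $M^{2n+2}$ be a compact Vaisman manifold and let $0\le k\le n$. There is an isomorphism
\[
\lef_k\colon H^k(M)\longrightarrow H^{2n+2-k}(M)
\]
for which the following statements hold:
\begin{enumerate}[$(i)$]
\item each class in $H^k(M)$ has a representative $\gamma$ satisfying
\begin{equation}\label{conditions}
\lie_U\gamma=0,\qquad i_V\gamma=0,\qquad L^{n-k+2}\gamma=0,\qquad L^{n-k+1}\eps_\omega\gamma=0;
\end{equation}
\item for every closed $k$-form $\gamma$ satisfying \eqref{conditions},
\[
\lef_k[\gamma]=[\eps_\eta L^{n-k}(Li_U\gamma-\eps_\omega\gamma)].
\]
\end{enumerate}
\end{theorem}

Let $\harm^k$ be the space of harmonic $k$-forms of the Vaisman metric, and let
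\[
\prim^k=\{\theta\in\harm^k \mid i_U\theta=0\}.
\]
The key to our proof is a second description of this space.

\begin{theorem}\label{key}
Let $M^{2n+2}$ be a compact Vaisman manifold and let $0\le k\le n$. A $k$-form on $M$ belongs to $\prim^k$ if and only if it is annihilated by the Laplacians of the local K\"ahler metrics. Consequently, $J\prim^k=\prim^k$, and every $\theta\in\prim^k$ satisfies $i_V\theta=0$ and $L^*\theta=0$.
\end{theorem}

Theorem~\ref{key} follows from the single identity \eqref{squares}. Given this theorem, Weil's formula shows that the Lefschetz map on harmonic forms is the Hodge star composed with an automorphism. Stokes' theorem then shows that the choice of the representative does not matter.

The consequences listed in Theorem~\ref{key} are known: they follow from the description of harmonic forms in \cite{Ka,KaSa,Va,OrVe}, and a direct proof in degree one is given in \cite[Lemma~5.2]{MaMoPi}. The first assertion has a counterpart on Riemannian cones, where harmonic forms are studied by separation of variables, as in Cheeger \cite{Ch}. The closest result we know is due to Imagi \cite[Section~2]{Im}. By a sequence of eigenvalue arguments on the compact link, he shows that a dilation-invariant harmonic form of degree $p\le l/2-1$ on an $l$-dimensional cone is closed and coclosed. Identity \eqref{squares} needs neither a link nor an invariance assumption. Finally, the symmetry used in our application of Stokes' theorem is a variant of the one which yields the parity of Betti numbers in \cite{CaNiYu,CaNiMaYu}. None of these results is used below.

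Let $H^*_B(M,U)$ be the cohomology of the complex of $U$-basic forms, that is, forms annihilated by $i_U$ and $\lie_U$. In \cite{CaNiMaYu}, Theorem~\ref{main} is deduced from the next statement. Here the order is reversed.

\begin{corollary}\label{basic}
Let $M^{2n+2}$ be a compact Vaisman manifold and let $0\le k\le n$. Each class in $H^k_B(M,U)$ has a representative $\beta$ with $i_V\beta=0$ and $L^{n-k+1}\beta=0$. On such representatives, the rule $[\beta]_U\mapsto[\eps_\eta L^{n-k}\beta]_U$ defines an isomorphism $H^k_B(M,U)\to H^{2n+1-k}_B(M,U)$.
\end{corollary}

\subsection{Organization of the paper}

Section~\ref{prelim} fixes the notation and states the classical facts that we need. Theorem~\ref{key} is proved in Section~\ref{harmonic} and Theorem~\ref{main} in Section~\ref{proof-main}. Section~\ref{proof-basic}, which is not needed for the main theorem, contains the proof of Corollary~\ref{basic}.

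\bigskip

Throughout, forms are real, forms of negative degree are zero, and $(\alpha\wedge\beta)(X,Y)=\alpha(X)\beta(Y)-\alpha(Y)\beta(X)$ for $1$-forms $\alpha$ and $\beta$.

\section{Vaisman manifolds and classical Hodge theory}\label{prelim}

A \emph{Vaisman manifold} is a Hermitian manifold $(M,J,g)$ whose fundamental form $\Omega(X,Y)=g(X,JY)$ satisfies $d\Omega=\omega\wedge\Omega$, where $\omega$ is a parallel $1$-form of length one. In particular, $\omega$ is closed and $U$ is Killing. On an open set where $\omega=df$, the metric $\tilde g=e^{-f}g$ is K\"ahler. These are the \emph{local K\"ahler metrics}. One has $V=JU$ and the standard structure equation
\begin{equation}\label{structure}
\Omega=d\eta+\eta\wedge\omega
\end{equation}
(see \cite{Va,DrOr}; in \cite{CaNiMaYu} it is part of the definition).

From now on, $M$ is compact of dimension $2n+2$. The orthogonal complement $E$ of $\langle U,V\rangle$ is a Hermitian vector bundle of complex rank $n$. We call a form \emph{horizontal} if it is annihilated by $i_U$ and $i_V$, and we identify such forms with sections of $\Lambda^*E^*$. By \eqref{structure}, $d\eta$ is horizontal and is the fundamental form of $E$. In particular, $L$ commutes with $i_U$.

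We let $J$ act on forms by $(J\theta)(X_1,\dots,X_k)=\theta(JX_1,\dots,JX_k)$. This action is invertible, and $i_UJ=Ji_V$.

Denote by $(\cdot,\cdot)$ the global scalar product of $g$, by $\delta$ the codifferential and by $L^*$ the adjoint of $L$. The adjoints of $\eps_\omega$ and $\eps_\eta$ are $i_U$ and $i_V$, and $\lie_U$ is skew-adjoint because $U$ is Killing. We have
\begin{equation}\label{cartan}
d\eps_\omega+\eps_\omega d=0,\qquad di_U+i_Ud=\lie_U,\qquad d\eps_\eta+\eps_\eta d=L,
\end{equation}
and, taking adjoints,
\begin{equation}\label{adjoints}
\delta i_U+i_U\delta=0,\qquad \delta\eps_\omega+\eps_\omega\delta=-\lie_U,\qquad \delta i_V+i_V\delta=L^*.
\end{equation}

We will use three textbook results.

\begin{enumerate}[(A)]
\item \emph{The Hodge theorem} \cite[Chapter~6]{Wa}. The $k$-forms on $M$ decompose orthogonally as $\harm^k\oplus\Imm d\oplus\Imm\delta$, and a form is harmonic if and only if it is closed and coclosed. Thus $\harm^k\cong H^k(M)$. The Hodge star $\star$ maps $\harm^k$ isomorphically onto $\harm^{2n+2-k}$. In particular, a closed form $\mu$ is exact if $\int_M\mu\wedge\theta=0$ for all harmonic $\theta$ of complementary degree.

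\item \emph{The K\"ahler Laplacian} \cite[Proposition~3.1.12]{Hu}. On any K\"ahler manifold, compact or not, the Laplacian preserves the bidegree of forms. Hence it commutes with $J$.

\item \emph{Weil's formula} \cite[Propositions~1.2.30 and~1.2.31]{Hu}. This is a statement of Hermitian linear algebra, which we apply to the fibres of $E$. If $\theta$ is a horizontal form of degree $r\le n$ with $L^*\theta=0$, then
\[
L^{n-r+1}\theta=0,\qquad L^{n-r}\theta=\pm(n-r)!\,\star_EJ\theta,
\]
where $\star_E$ is the Hodge star of $E$ and the sign depends only on $n$ and $r$.
\end{enumerate}

\section{Some results on harmonic forms}\label{harmonic}

Since $i_U\eps_\omega+\eps_\omega i_U$ is the identity, every form can be written uniquely as
\begin{equation}\label{split}
\gamma=\alpha+\omega\wedge\beta,\qquad i_U\alpha=0,\quad i_U\beta=0,
\end{equation}
namely with $\alpha=i_U\eps_\omega\gamma$ and $\beta=i_U\gamma$. We first recall the well-known fact that this splitting respects harmonic forms.

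\begin{lemma}\label{splitting}
For every $k$ we have $\harm^k=\prim^k\oplus(\omega\wedge\prim^{k-1})$, and $\lie_U$ vanishes on $\harm^k$.
\end{lemma}

\begin{proof}
Let $\gamma$ be harmonic. By \eqref{cartan} and \eqref{adjoints}, the form $\lie_U\gamma=di_U\gamma=-\delta\eps_\omega\gamma$ is both exact and coexact, so it vanishes. Also $\delta i_U\gamma=0$ and $d\eps_\omega\gamma=0$. Hence $i_U$ and $\eps_\omega$ preserve harmonic forms, and the claim follows from \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
The proof has two steps.

\medskip

\noindent{\bf First step.} We compute the Laplacian $\tilde\Delta$ of a local K\"ahler metric $\tilde g=e^{-f}g$, where $df=\omega$. Passing from $g$ to $\tilde g$ multiplies the density $\langle\theta,\theta'\rangle\,\mathrm{vol}$ of two $r$-forms by $e^{-(n+1-r)f}$. Therefore the codifferential of $\tilde g$ on $r$-forms is
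\[
\tilde\delta\theta=e^{(n+2-r)f}\,\delta\bigl(e^{-(n+1-r)f}\theta\bigr)=e^f\bigl(\delta+(n+1-r)i_U\bigr)\theta .
\]
Using this for $r=k$ and $r=k+1$, we find that $\tilde\Delta=d\tilde\delta+\tilde\delta d=e^fD$ on $k$-forms, where
\begin{align*}
D&=(d+\eps_\omega)\bigl(\delta+(n+1-k)i_U\bigr)+\bigl(\delta+(n-k)i_U\bigr)d\\
 &=\delta d+(d+\eps_\omega)(\delta+i_U)+(n-k)(\eps_\omega i_U+\lie_U).
\end{align*}
The operator $D$ is defined on the whole of $M$. The adjoint of $d+\eps_\omega$ is $\delta+i_U$, and $(\lie_U\theta,\theta)=0$. So, for every $k$-form $\theta$ on $M$,
\begin{equation}\label{squares}
(D\theta,\theta)=\|d\theta\|^2+\|\delta\theta+i_U\theta\|^2+(n-k)\|i_U\theta\|^2 .
\end{equation}

\medskip

\noindent{\bf Second step.} We show that $\ker D=\prim^k$. If $\theta\in\prim^k$, then $d\theta$, $\delta\theta$ and $i_U\theta$ vanish, so $D\theta=0$. Conversely, let $D\theta=0$. As $k\le n$, identity \eqref{squares} gives $d\theta=0$ and $\delta\theta=-i_U\theta$. Then
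\[
\|i_U\theta\|^2=-(\delta\theta,i_U\theta)=-(\theta,di_U\theta)=-(\theta,\lie_U\theta)=0 .
\]
Thus $i_U\theta=0$ and $\delta\theta=0$, and so $\theta\in\prim^k$.

By (B), the operator $D=e^{-f}\tilde\Delta$ commutes with $J$. Hence $J\prim^k=\prim^k$. For $\theta\in\prim^k$, it follows that $Ji_V\theta=i_UJ\theta=0$, so $i_V\theta=0$. Finally, $L^*\theta=\delta i_V\theta+i_V\delta\theta=0$ by \eqref{adjoints}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof-main}

\begin{proof}
For a $k$-form $\gamma=\alpha+\omega\wedge\beta$, split as in \eqref{split}, put
\begin{equation}\label{F}
F\gamma:=\eps_\eta L^{n-k}(Li_U\gamma-\eps_\omega\gamma)=\omega\wedge\eta\wedge L^{n-k}\alpha+\eta\wedge L^{n-k+1}\beta .
\end{equation}
Since $L$ commutes with $i_U$ and $\eps_\omega$, the last two conditions in \eqref{conditions} are together equivalent to
\begin{equation}\label{primitive}
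L^{n-k+1}\alpha=0,\qquad L^{n-k+2}\beta=0 .
\end{equation}

\medskip

\noindent{\bf First step.} We prove that harmonic $k$-forms satisfy \eqref{conditions} and that $F$ maps $\harm^k$ isomorphically onto $\harm^{2n+2-k}$.

Let $\gamma\in\harm^k$. By Lemma~\ref{splitting}, we have $\lie_U\gamma=0$, $\alpha\in\prim^k$ and $\beta\in\prim^{k-1}$. By Theorem~\ref{key}, the forms $\alpha$ and $\beta$ are horizontal and are annihilated by $L^*$. Thus $i_V\gamma=0$, as $\omega(V)=0$, and (C) gives \eqref{primitive}. This proves $(i)$.

The pair $(\omega,\eta)$ is an orthonormal coframe of $E^\perp$. So, for a horizontal form $\theta$,
\[
\star\,\theta=\pm\,\omega\wedge\eta\wedge\star_E\theta,\qquad \star(\omega\wedge\theta)=\pm\,\eta\wedge\star_E\theta,
\]
with signs depending only on $n$ and on the degree. Applying (C) to $\alpha$ and $\beta$ in \eqref{F}, we get
\[
F\gamma=\star\,(a\,J\alpha+b\;\omega\wedge J\beta),\qquad a=\pm(n-k)!,\quad b=\pm(n-k+1)!.
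\]
By Theorem~\ref{key}, the map $\alpha+\omega\wedge\beta\mapsto a\,J\alpha+b\;\omega\wedge J\beta$ is an automorphism of $\harm^k=\prim^k\oplus(\omega\wedge\prim^{k-1})$. Hence, by (A), $F\colon\harm^k\to\harm^{2n+2-k}$ is an isomorphism. We define $\lef_k$ to be the corresponding isomorphism in cohomology.

\medskip

\noindent{\bf Second step.} We prove $(ii)$. It holds for harmonic forms by definition, and the conditions \eqref{conditions} are linear. Subtracting the harmonic representative, we are reduced to the following claim: \emph{if $\gamma$ is exact and satisfies \eqref{conditions}, then $F\gamma$ is exact.}

For such a form $\gamma$ we have $d\beta=\lie_U\gamma-i_Ud\gamma=0$, and hence $d\alpha=0$. So, by \eqref{F} and \eqref{primitive},
\[
dF\gamma=-\omega\wedge L^{n-k+1}\alpha+L^{n-k+2}\beta=0 .
\]
Now take any $\gamma_1=\alpha_1+\omega\wedge\beta_1\in\harm^k$, split as in \eqref{split}. The form $\gamma_2=\alpha_1-\omega\wedge\beta_1$ is also harmonic, by Lemma~\ref{splitting}. When we expand the two products below, the mixed terms vanish, because they contain $\omega\wedge\omega$, $L^{n-k+1}\alpha_1$ or $L^{n-k+1}\alpha$. What remains is
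\begin{align*}
F\gamma\wedge\gamma_1&=\omega\wedge\eta\wedge\bigl(L^{n-k}(\alpha\wedge\alpha_1)+(-1)^kL^{n-k+1}(\beta\wedge\beta_1)\bigr),\\
F\gamma_2\wedge\gamma&=\omega\wedge\eta\wedge\bigl(L^{n-k}(\alpha_1\wedge\alpha)-(-1)^kL^{n-k+1}(\beta_1\wedge\beta)\bigr).
\end{align*}
Since $\alpha_1\wedge\alpha=(-1)^k\alpha\wedge\alpha_1$ and $\beta_1\wedge\beta=(-1)^{k-1}\beta\wedge\beta_1$, we obtain
\[
\int_MF\gamma\wedge\gamma_1=(-1)^k\int_MF\gamma_2\wedge\gamma .
\]
The right-hand side is zero by Stokes' theorem, as $F\gamma_2$ is closed by the first step and $\gamma$ is exact. Since $\gamma_1\in\harm^k$ was arbitrary, $F\gamma$ is exact by (A).
\end{proof}

\section{Proof of Corollary~\ref{basic}}\label{proof-basic}

\begin{proof}
{\bf First step.} We check that $H^r_B(M,U)\cong\prim^r$ for every $r$. The elements of $\prim^r$ are closed and basic, and no non-zero element is exact. So it suffices to find an element of $\prim^r$ in each basic class.

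Write a closed basic $r$-form as $\beta=\theta+d\sigma$, with $\theta$ harmonic and $\sigma$ coexact. By \eqref{adjoints}, the forms $\lie_U\sigma$ and $i_U\sigma$ are coexact. The first is also closed, since $d\lie_U\sigma=\lie_U(\beta-\theta)=0$, so it vanishes. Then $i_U\theta=-i_Ud\sigma=di_U\sigma$ is harmonic and exact, so it vanishes too. Thus $i_U\sigma$ is closed and coexact, and hence zero. We conclude that $\sigma$ is basic and $\theta\in\prim^r$, as required.

By Lemma~\ref{splitting}, it follows that the natural map $H^r_B(M,U)\to H^r(M)$ and the map $[\eps_\omega]\colon H^r_B(M,U)\to H^{r+1}(M)$ are injective. Moreover, $\theta\mapsto\star(\omega\wedge\theta)$ embeds $\prim^r$ in $\prim^{2n+1-r}$ for every $r$. So $H^k_B(M,U)$ and $H^{2n+1-k}_B(M,U)$ have the same finite dimension.

\medskip

\noindent{\bf Second step.} By Theorem~\ref{key} and (C), the representative in $\prim^k$ of a basic class satisfies the two conditions in the statement. Let $\beta$ be any closed basic $k$-form satisfying them. Then $\eps_\eta L^{n-k}\beta$ is closed and is annihilated by $i_U$, so it is basic. Also, $\beta$ satisfies \eqref{conditions}, and Theorem~\ref{main} gives
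\[
[\eps_\omega]\,[\eps_\eta L^{n-k}\beta]_U=\lef_k[\beta].
\]
By the injectivity of $\lef_k$ and of the two maps in the first step, the rule $[\beta]_U\mapsto[\eps_\eta L^{n-k}\beta]_U$ is a well-defined injective linear map. It is an isomorphism because the dimensions agree.
\end{proof}

\end{document}
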